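\documentclass[reqno,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\bbD}{\mathbb{D}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\Sz}{\mathbf{Sz}}
\newcommand{\HSz}{\mathbf{HS}}
\newcommand{\GI}{\mathbf{GI}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Inverse scattering for CMV matrices\\ and a single Toeplitz operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
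\maketitle

\begin{abstract}
Golinskii, Kheifets, Peherstorfer and Yuditskii proved that an absolutely continuous CMV matrix of the Szeg\H{o} class is determined by its scattering function $s$ exactly when it is regular in the sense of Arov. They also described the scattering functions of two smaller classes, related to the Helson--Szeg\H{o} Theorem and to the Strong Szeg\H{o} Theorem. We give short proofs of all three results by means of the Toeplitz operator with the symbol $\bar s$. The uniqueness criterion is obtained by testing one quadratic inequality on a reproducing kernel. The other two theorems, and Widom's formula, are read off from one triangular matrix. The proofs use neither the Adamyan--Arov--Krein parametrization, nor Arov's factorization, nor the Strong Szeg\H{o} Theorem.
\end{abstract}

\section{Introduction}

Let $a_0,a_1,\dots$ be points of the open unit disk $\bbD$, let $a=a_{-1}$ be a point of the unit circle $\bbT$, and put $\rho_k=\sqrt{1-|a_k|^2}$. These data define the unitary CMV matrix
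$$
\fA=\bigl((-\bar a)\oplus A_1\oplus A_3\oplus\cdots\bigr)\bigl(A_0\oplus A_2\oplus\cdots\bigr),
\qquad
A_k=\begin{bmatrix}a_k&\rho_k\\ \rho_k&-\bar a_k\end{bmatrix}.
$$
We write its spectral measure at the first basis vector as $d\sigma=w\,dm+d\sigma_s$, where $m$ is normalized Lebesgue measure and $\sigma_s$ is singular, and we set
$$
R(z)=\int_\bbT\frac{t+z}{t-z}\,d\sigma(t),\qquad z\in\bbD .
$$

Two basic facts on orthogonal polynomials will be needed, see \cite[Chapters 1, 2, 4]{Si}. By Verblunsky's theorem, $\fA\mapsto(\sigma,a)$ is a bijection onto the pairs consisting of a probability measure with infinite support and a point of $\bbT$. The orthonormal polynomials $p_n$ of $\sigma$ have leading coefficients $(\rho_0\cdots\rho_{n-1})^{-1}$. By Szeg\H{o}'s theorem, $\sum|a_k|^2<\infty$ if and only if $\log w\in L^1$. In this case we write $\fA\in\Sz$, and the outer function $D\in H^2$ with $|D|^2=w$, $D(0)>0$, satisfies
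\begin{equation}\label{szego}
D(0)=\prod_{k\ge0}\rho_k .
\end{equation}
If in addition $\sigma_s=0$, we write $\fA\in\Sz_{a.c.}$.

The scattering function of $\fA\in\Sz$ is
$$
s=-a\,\frac{D}{\bar D}=\frac{G}{|G|},\qquad\text{where } G:=-aD^2 .
$$
The inverse scattering problem asks when $s$ determines $\fA$. The main result of Golinskii, Kheifets, Peherstorfer and Yuditskii \cite[Theorem 3.9]{GKPY} is that, within $\Sz_{a.c.}$, this happens exactly for the class $\Sz^{reg}$ of Arov-regular matrices. Their Theorems 4.8 and 5.3 treat two subclasses: the class $\HSz$, where the Gelfand--Levitan--Marchenko (GLM) transform is bounded, and the class $\GI$, where $\sum k|a_k|^2<\infty$.

We prove these three theorems with the help of the operator $Tx=P_+(\bar sx)$ on $H^2$. Each of the three classes lies in $\Sz_{a.c.}$, and for $\fA\in\Sz_{a.c.}$
\begin{itemize}
\item $\fA\in\Sz^{reg}$ if and only if $T$ is injective;
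\item $\fA\in\HSz$ if and only if $T$ is invertible;
\item $\fA\in\GI$ if and only if $T$ is invertible and $\tr(I-T^*T)<\infty$.
\end{itemize}

The proof of the uniqueness theorem in \cite{GKPY} rests on the Adamyan--Arov--Krein (AAK) parametrization \cite{AAK}, on Arov's singular-regular factorization \cite{Ar}, and on a Schwarz lemma for $j$-expanding matrix functions. The revised version \cite{GKPY2} has a shorter argument. It quotes the AAK parametrization, the absolute continuity of the associated measures, and the description of canonical symbols by Toeplitz kernels, and these results carry the difficulty.

The most economical earlier route that we know goes through rigid functions, that is, $H^1$ functions determined by their argument up to a positive factor. By Garnett's proof of the AAK theorem \cite[Section IV.5]{Ga} and the work of Sarason \cite{Sa}, regularity means that $\sigma_s=0$ and $D^2$ is rigid. Rigidity is equivalent to $\ker T=\{0\}$ by Bloomfield, Jewell and Hayashi \cite{BJH}. Its relation to Verblunsky coefficients was developed by Kasahara and Bingham \cite{KB}. The central step of this route starts from a solution $s-h$ of the Nehari problem and builds an outer function from the harmonic conjugate of $\arg(\bar sh)$. One then shows by Smirnov's theorem that its product with $h$ is in $H^1$, and applies rigidity.

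Here that step is replaced by one substitution into the elementary inequality \eqref{form}. In the opposite direction, a single real parameter yields uniqueness and absolute continuity together. Rigid functions and harmonic conjugates do not enter the proof. For the class $\GI$, the argument of \cite{GKPY} starts from the Golinskii--Ibragimov form of the Strong Szeg\H{o} Theorem \cite{GI}. We replace that theorem by the determinant of a triangular matrix. What we offer as new are these arguments and not the statements. Borrowed ideas are identified where they are used.

Apart from the two facts above, the proofs for $\Sz^{reg}$ and $\GI$ need only elementary operator theory and basic $H^p$ theory \cite[Chapter II]{Ga}. The latter includes inner-outer factorization, Beurling's theorem, and the fact that a nonzero analytic function with nonnegative real part is outer. The theorems of Nehari and of Hunt, Muckenhoupt and Wheeden are used only in Section \ref{sHS}, to express the invertibility of $T$ in its classical forms.

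\section{From the scattering function to a Toeplitz operator}

Norms and inner products without a subscript are those of $L^2=L^2(m)$. The projections onto $H^2$ and $H^2_-=L^2\ominus H^2$ are $P_+$ and $P_-$. For a unimodular function $s$ and $x\in H^2$ put
$$
Tx=P_+(\bar sx),\qquad \cH x=P_-(sx).
$$
Then $T^*x=P_+(sx)$, and
\begin{equation}\label{TH}
TT^*=I-\cH^*\cH .
\end{equation}

For $z\in\bbD$ let $k(t)=\sqrt{1-|z|^2}/(1-\bar zt)$ be the normalized reproducing kernel, so that $|k|^2$ is the Poisson kernel. Cauchy's formula for $H^1$ gives $\langle gx,k\rangle=g(z)\langle x,k\rangle$ for $g,x\in H^2$. Hence, if $s$ is the scattering function of $\fA\in\Sz$, then
\begin{equation}\label{kernel}
\langle T^*x,Dk\rangle=\langle sx,Dk\rangle=-a\langle Dx,k\rangle=-aD(z)\langle x,k\rangle,\qquad x\in H^2 .
\end{equation}
Moreover,
\begin{equation}\label{poisson}
|D(z)|^2=|\langle Dk,k\rangle|^2\le\|Dk\|^2\le\Re R(z),
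\end{equation}
and the last inequality is an equality when $\sigma_s=0$.

The following lemma produces matrices with a given scattering function. Its device goes back to de Leeuw and Rudin \cite{dLR}, and is also used in \cite{GKPY}.

\begin{lemma}\label{exist}
Let $s$ be unimodular, and suppose that $Tg$ is a constant for some nonzero $g\in H^2$. Then $s$ is the scattering function of a matrix in $\Sz_{a.c.}$. If $Tg=0$, the parameter $a_{-1}\in\bbT$ of this matrix can be prescribed arbitrarily.
\end{lemma}

\begin{proof}
We have $\bar sg=\bar g_1$ with $g_1\in H^2$ and $\overline{g_1(0)}=Tg$. Since $|g|=|g_1|$, the two functions have the same outer factor $E$, $E(0)>0$. So $s=\theta E/\bar E$, where $\theta$ is the product of their inner factors. For any $b\in\bbT$ with $\theta\not\equiv b$, the function $E_b=(1-\bar b\theta)E$ is outer and
$$
s=-b\,E_b/\bar E_b .
$$
Let $D$ be the multiple of $E_b$ with $\|D\|=1$ and $D(0)>0$. Then $s=-aD/\bar D$ for some $a\in\bbT$, and the matrix with the data $(|D|^2m,a)$ is as required. If $Tg=0$, then $\theta(0)=0$. In this case every $b$ is allowed, $E_b(0)>0$, and $a=b$.
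\end{proof}

\section{Arov regularity and uniqueness in Inverse Scattering}

Let $\fA\in\Sz$. As in \cite[Section 3]{GKPY}, define $\phi$ and $\psi$ by
\begin{equation}\label{phipsi}
R=\frac{1-a\phi}{1+a\phi},\qquad D=\frac{\psi}{1+a\phi}.
\end{equation}
Then $\phi$ belongs to the Schur class (the closed unit ball of $H^\infty$), $\phi(0)=0$, and $\psi$ is the outer function with $|\psi|^2=1-|\phi|^2$, $\psi(0)>0$. For $\cE$ in the Schur class put
$$
f_\cE=-\frac{\psi}{\bar\psi}\,\frac{\cE+\bar\phi}{1+\phi\cE}.
$$
The constant $\cE=a$ gives $f_a=s$. The Nehari problem for the Hankel operator $\cH$ has the solution set
$$
\cN(s)=\{f\in L^\infty:\ \|f\|_\infty\le1,\ f-s\in H^\infty\}.
$$

\begin{definition}
The matrix $\fA$ is regular, $\fA\in\Sz^{reg}$, if the functions $f_\cE$ exhaust $\cN(s)$.
\end{definition}

We begin with a change of parameter, compare \cite[Section IV.5]{Ga}.

\begin{lemma}\label{param}
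The functions $f_\cE$ with $\cE\not\equiv a$ are exactly the functions
\begin{equation}\label{F}
s-\frac{2G}{F},\qquad F\ \text{analytic and }\ \Re F\ge\Re R\ \text{ in }\bbD .
\end{equation}
All of them belong to $\cN(s)$.
\end{lemma}

\begin{proof}
As $\cE\not\equiv a$ runs over the Schur class, $(a+\cE)/(a-\cE)$ runs over all analytic functions with nonnegative real part. So the functions $F$ in \eqref{F} are exactly
$$
F=R+\frac{a+\cE}{a-\cE}=\frac{2a(1+\phi\cE)}{(1+a\phi)(a-\cE)} .
$$
Using $1-|\phi|^2=\psi\bar\psi$ and \eqref{phipsi}, we get
$$
f_\cE-f_a=\frac{\psi^2(a-\cE)}{(1+a\phi)(1+\phi\cE)}=\frac{2aD^2}{F}=-\frac{2G}{F}.
$$
Finally, $|f_\cE|\le1$ on $\bbT$ by its definition, and $|2G/F|\le2$ in $\bbD$ by \eqref{poisson}.
\end{proof}

\begin{theorem}\label{main}
For $\fA\in\Sz$ the following are equivalent:
\begin{itemize}
\item[(i)] $\fA\in\Sz^{reg}$;
\item[(ii)] $\sigma_s=0$, and no other matrix in $\Sz_{a.c.}$ has the scattering function $s$;
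\item[(iii)] $\sigma_s=0$ and $\ker T=\{0\}$.
\end{itemize}
If $\fA\in\Sz_{a.c.}$ is not regular, then infinitely many matrices in $\Sz_{a.c.}$ have the same scattering function as $\fA$.
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii). Let $\fA_1\in\Sz_{a.c.}$ be any matrix with the scattering function $s$. There is at least one, since we may keep $a$ and normalize the measure $w\,dm$. Denote its functions by $R_1$, $G_1$, and put $Q=G/G_1$.

By Lemma \ref{param} for $\fA_1$, the function $s-2G_1/(R_1+i\tau)$ is in $\cN(s)$ for every real $\tau$. Since $\fA$ is regular, this function has the form \eqref{F}, and necessarily $F=Q\cdot(R_1+i\tau)$. Thus
$$
\Re(QR_1)-\tau\Im Q\ \ge\ \Re R\qquad\text{in $\bbD$, for all real }\tau .
$$
This forces $\Im Q=0$, so $Q$ is a real constant. At the origin the inequality reads $Q\ge1$. On the other hand, $G=QG_1$ gives $Q=\int w\,dm\le1$. Therefore $\sigma_s=0$ and $G=G_1$. Since $w=|G|$ and $a=-G(0)/|G(0)|$, we conclude that $\fA_1=\fA$.

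(ii)$\Rightarrow$(iii). If $\ker T\ne\{0\}$, Lemma \ref{exist} gives infinitely many matrices in $\Sz_{a.c.}$ with the scattering function $s$. Together with the next implication, this also proves the last assertion of the theorem.

(iii)$\Rightarrow$(i). Let $s-h\in\cN(s)$, $h\not\equiv0$. Since $|s|=1$ and $|s-h|\le1$, for all $x,y\in L^2$ we have
\begin{equation}\label{form}
\|sx+y\|^2-2\Re\langle hx,y\rangle=\|x\|^2+\|y\|^2+2\Re\langle(s-h)x,y\rangle\ge0 .
\end{equation}
Fix $z\in\bbD$ with $h(z)\ne0$, and define $c$ by $\bar c\,h(z)=-aD(z)$. Take $x\in H^2$ and $y=ck-P_-(sx)$. Then $sx+y=T^*x+ck$, and by \eqref{kernel}
$$
\langle hx,y\rangle=\bar c\,h(z)\langle x,k\rangle=\langle T^*x,Dk\rangle .
$$
So \eqref{form} says that
$$
\|\xi+ck\|^2\ge2\Re\langle\xi,Dk\rangle
$$
for all $\xi$ in the range of $T^*$. This range is dense in $H^2$ because $\ker T=\{0\}$. Hence we may put $\xi=Dk-ck$, which gives $2\Re\langle Dk,ck\rangle\ge\|Dk\|^2$. Here $\langle Dk,ck\rangle=\bar cD(z)=G(z)/h(z)$, and $\|Dk\|^2=\Re R(z)$ since $\sigma_s=0$. Thus
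$$
\Re\frac{2G(z)}{h(z)}\ge\Re R(z).
$$
The meromorphic function $F=2G/h$ therefore has positive real part off the zeros of $h$, so it has no poles. This puts $s-h$ in the form \eqref{F}, and $\fA$ is regular by Lemma \ref{param}.
\end{proof}

\begin{remark}
Note that $TD=-\bar aD(0)$. A regular matrix is thus recovered from the unique solution $g\in H^2$ of the equation $Tg=1$ by the formulas $a_{-1}=-g(0)$ and $d\sigma=|g|^2dm/\|g\|^2$.
\end{remark}

\begin{remark}
Testing a positive form on reproducing kernels is in the spirit of Potapov's fundamental matrix inequality, see \cite{KKY}. Criteria of regularity by a density condition in a model space are known from the work of Arov, Kheifets and Sarason; see the accounts in \cite{GKPY2, VY}.
\end{remark}

\section{The GLM transform and the Helson--Szeg\H{o} condition}\label{sHS}

Let $\fA\in\Sz$, and write $\|\cdot\|_\sigma$ for the norm of $L^2(\sigma)$. For a polynomial $p$ put
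$$
Lp=P_+(\bar Dp).
$$
This is a polynomial of the same degree, with the leading coefficient multiplied by $D(0)$. In particular, $L$ maps the polynomials onto themselves. Also
\begin{equation}\label{contr}
\|Lp\|^2\le\int|p|^2w\,dm\le\|p\|_\sigma^2 .
\end{equation}
Hence $Kt^n:=Lp_n$ defines a contraction $K$ on $H^2$. Its matrix in the basis $\{t^n\}$ is upper triangular, and by \eqref{szego} its diagonal entries are
\begin{equation}\label{diag}
d_n=\frac{D(0)}{\rho_0\cdots\rho_{n-1}}=\prod_{k\ge n}\rho_k .
\end{equation}
If $\sigma_s=0$, then $U:t^n\mapsto Dp_n$ is unitary on $H^2$ by Beurling's theorem. Since $T(Dp)=-\bar aLp$, in this case
\begin{equation}\label{KTU}
K=-a\,TU .
\end{equation}

\begin{lemma}\label{below}
The operator $K$ is bounded below if and only if $\sigma_s=0$ and $T$ is invertible.
\end{lemma}

\begin{proof}
Suppose that $K$ is bounded below, that is, $\|Lp\|\ge\delta\|p\|_\sigma$ for some $\delta>0$ and all polynomials $p$. By \eqref{contr}, $\delta^2\int|p|^2d\sigma\le\int|p|^2w\,dm$. The functions $|p|^2$ are uniformly dense among the nonnegative continuous functions on $\bbT$, so $\delta^2d\sigma\le w\,dm$ and $\sigma_s=0$. The range of $K$ contains all polynomials, so $K$ is invertible. By \eqref{KTU}, so is $T$. The converse is immediate from \eqref{KTU}.
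\end{proof}

We recall the GLM transform from \cite[Sections 2, 4]{GKPY}. For a Laurent polynomial $f$ set
\begin{align*}
F_1(z;f)&=\frac1{D(z)}\int_\bbT\frac{t\,f(t)}{t-z}\,d\sigma(t),&&|z|<1,\\
F_2(z;f)&=\frac a{\overline{D(1/\bar z)}}\int_\bbT\frac{t\,f(t)}{t-z}\,d\sigma(t),&&|z|>1 .
\end{align*}
Let $P_0,P_1,\dots$ be obtained by orthonormalizing $1,t^{-1},t,t^{-2},\dots$ in $L^2(\sigma)$. The $n$-th column of the GLM matrix $\cM$ lists alternately the coefficients of $F_1(z;P_n)$ at $1,z,\dots$ and those of $F_2(z;P_n)$ at $z^{-1},z^{-2},\dots$.

\begin{definition}
We write $\fA\in\HSz$ if $\cM$ is bounded in $l^2$. We write $s\in HS$ if $s=e^{i(c+\tilde u+v)}$ with real $u,v\in L^\infty$, $\|v\|_\infty<\pi/2$, and a real constant $c$. Here $\tilde u$ is the harmonic conjugate of $u$.
\end{definition}

The constant $c$, which is left implicit in \cite{GKPY}, accounts for the factor $-a$ in $s$. We use two classical results \cite[Chapters IV, VI]{Ga}. Nehari's theorem states that $\|\cH\|=\operatorname{dist}(s,H^\infty)$. The Hunt--Muckenhoupt--Wheeden theorem states that $P_+$ is bounded in $L^2(w\,dm)$ if and only if $w\in A_2$, that is,
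$$
\sup_I\ \frac1{m(I)^2}\int_Iw\,dm\int_Iw^{-1}dm<\infty,
$$
where $I$ runs over the arcs of $\bbT$.

\begin{theorem}\label{thHS}
A matrix $\fA\in\Sz$ belongs to $\HSz$ if and only if $\sigma_s=0$ and $T$ is invertible. In particular, $\HSz\subset\Sz^{reg}$. For $\fA\in\Sz_{a.c.}$ the following are equivalent:
\begin{itemize}
\item[(i)] $\fA\in\HSz$;
\item[(ii)] $w\in A_2$;
\item[(iii)] $\|\cH\|<1$ and $w^{-1}\in L^1$;
\item[(iv)] $s\in HS$.
\end{itemize}
Every $s\in HS$ is the scattering function of exactly one matrix in $\Sz_{a.c.}$.
\end{theorem}

\begin{proof}
For power series we use the $l^2$ norm of the coefficients, which may be infinite, and the corresponding pairing with polynomials. A direct computation gives $\overline{F_2(1/\bar z;f)}=-\bar az\,F_1(z;\overline{tf})$. So $\cM$ is bounded if and only if $\|F_1(\cdot;f)\|\le C\|f\|_\sigma$ for all Laurent polynomials $f$.

The $j$-th coefficient of $DF_1$ is $\langle f,t^j\rangle_\sigma$. Hence $\langle f,p\rangle_\sigma=\langle DF_1,p\rangle=\langle F_1,Lp\rangle$ for every polynomial $p$. As $Lp$ runs over all polynomials,
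$$
\sup_{\|f\|_\sigma=1}\|F_1(\cdot;f)\|
=\sup_{\|f\|_\sigma=1}\ \sup_{p\ne0}\frac{|\langle f,p\rangle_\sigma|}{\|Lp\|}
=\sup_{p\ne0}\frac{\|p\|_\sigma}{\|Lp\|}.
$$
Thus $\cM$ is bounded exactly when $K$ is bounded below. The first two assertions now follow from Lemma \ref{below} and Theorem \ref{main}.

Let $\sigma_s=0$. It remains to check that each of (ii)--(iv) is equivalent to the invertibility of $T$. These are the classical arguments of Helson--Szeg\H{o} and Devinatz--Widom, see \cite[Chapter 3]{Pe}.

(ii) By Beurling's theorem, $\|Lp\|=\operatorname{dist}(\bar Dp,H^2_-)=\inf_q\|p+q\|_\sigma$, where $q$ runs over the span of $t^{-1},t^{-2},\dots$. So $K$ is bounded below if and only if $P_+$ is bounded in $L^2(w\,dm)$.

(iii) If $T$ is invertible, then $\|\cH\|<1$ by \eqref{TH}. For $x=(T^*)^{-1}1$, identity \eqref{kernel} gives $-aD(z)x(z)=D(0)$, so $1/D\in H^2$. Conversely, assume (iii). Then $T^*$ is bounded below by \eqref{TH}, and $1/D\in H^2$. If $Tg=0$, then $g/D=-a\,\bar sg/\bar D$ lies both in $H^1$ and in $\overline{tH^1}$, so $g=0$. Hence $T$ is invertible.

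(iv) If $T$ is invertible, then $\|\cH\|<1$, so $\|s-h\|_\infty<1$ for some $h\in H^\infty$. It follows that $\bar sh=e^{u-iv}$ with $u\in L^\infty$ and $\|v\|_\infty<\pi/2$. By Theorem \ref{main}, $h=2G/F$ with $\Re F>0$, so $h$ is outer. Thus $h=e^{u+i\tilde u+ic}$ and $s=e^{i(c+\tilde u+v)}$.

Conversely, take any $s\in HS$ and put $h=e^{u+i\tilde u+ic}$. Then $h^{\pm1}\in H^\infty$ and $\Re(\bar sh)\ge\delta>0$. The operator $x\mapsto T(hx)=P_+(\bar shx)$ has real part at least $\delta I$, so it is invertible, and so is $T$. The last assertion follows from Lemma \ref{exist} with $g=T^{-1}1$ and from Theorem \ref{main}.
\end{proof}

\begin{remark}
A triangular matrix that plays the role of $K$, written in terms of the Schur parameters, was used by Dubovoy, Fritzsche and Kirstein \cite[Theorem 6.1]{DFK} to describe Helson--Szeg\H{o} measures. For regular matrices, a related triangular factorization appears in \cite[Section 6]{GKPY}. The point for us is that $K$ is available for every $\fA\in\Sz$, before regularity or absolute continuity is known.
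\end{remark}

\section{The Golinskii--Ibragimov class and its scattering functions}

The space $B_2^{1/2}$ consists of the functions $f\in L^2$ for which
\begin{equation}\label{douglas}
\|f\|_B^2:=\sum_k|k|\,|\hat f(k)|^2=\iint\frac{|f(t)-f(\zeta)|^2}{|t-\zeta|^2}\,dm(t)\,dm(\zeta)
\end{equation}
is finite. The two expressions agree by Parseval's identity. In \cite{GKPY} the index of a unimodular $s\in B_2^{1/2}$ is the integer $N$ in its representation $s=t^Ne^{iv}$ with real $v\in B_2^{1/2}$. We work with the number
$$
\nu(s)=\sum_kk\,|\hat s(k)|^2,
$$
and check in Lemma \ref{index} that $\nu(s)=N$. The existence of the representation is needed only to make sense of $N$.

\begin{definition}
We write $\fA\in\GI$ if $\sum k|a_k|^2<\infty$.
\end{definition}

\begin{theorem}\label{thGI}
A unimodular function $s$ is the scattering function of a matrix in $\GI$ if and only if $s\in B_2^{1/2}$ and its index is zero. This matrix is unique, even in $\Sz_{a.c.}$, and $\GI\subset\HSz$.
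\end{theorem}

Summing $\|P_-(\bar st^n)\|^2$, and then $\|P_-(st^n)\|^2$, over $n\ge0$, we get for any unimodular $s$
\begin{equation}\label{traces}
\tr(I-T^*T)=\sum_{k>0}k|\hat s(k)|^2,\qquad \tr(I-TT^*)=\sum_{k>0}k|\hat s(-k)|^2 .
\end{equation}
By the polar decomposition, the restriction of $T^*T$ to $(\ker T)^\perp$ is unitarily equivalent to the restriction of $TT^*$ to $(\ker T^*)^\perp$. In particular, the two traces are equal if $T$ is invertible.

\begin{proposition}\label{propGI}
A matrix $\fA\in\Sz$ belongs to $\GI$ if and only if $\sigma_s=0$, $T$ is invertible, and $s\in B_2^{1/2}$.
\end{proposition}

\begin{proof}
Let $W_n$ be the leading $n\times n$ block of $K^*K$. Since $K$ is upper triangular, \eqref{diag} gives
\begin{equation}\label{det}
\det W_n=d_0^2\cdots d_{n-1}^2\ \searrow\ \prod_{k\ge0}(1-|a_k|^2)^{k+1}.
\end{equation}
So $\fA\in\GI$ if and only if $\inf_n\det W_n>0$.

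The eigenvalues of $W_n$ lie in $(0,1]$; let $\lambda_n$ be the smallest one. The inequalities $1-1/\lambda\le\log\lambda\le\lambda-1$ give
$$
e^{-\tr(I-W_n)/\lambda_n}\ \le\ \det W_n\ \le\ \min\{\lambda_n,\ e^{-\tr(I-W_n)}\}.
$$
Hence $\fA\in\GI$ if and only if $K$ is bounded below and $\tr(I-K^*K)<\infty$. By Lemma \ref{below} and \eqref{KTU}, this means that $\sigma_s=0$, $T$ is invertible, and $\tr(I-T^*T)<\infty$. For invertible $T$ the two traces in \eqref{traces} coincide, so the last condition means $s\in B_2^{1/2}$.
\end{proof}

The next lemma is a standard index computation, which we include for completeness.

\begin{lemma}\label{index}
Let $s\in B_2^{1/2}$ be unimodular. Then $T$ is invertible if and only if $\nu(s)=0$. If $s=t^Ne^{iv}$ with real $v\in B_2^{1/2}$, then $\nu(s)=N$.
\end{lemma}

\begin{proof}
Both traces in \eqref{traces} are finite. Subtracting them and using the unitary equivalence above, we get
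$$
\nu(s)=\dim\ker T-\dim\ker T^* .
$$
One of these kernels is trivial (Coburn's argument). Indeed, if $Tg=T^*x=0$, then $gx=(\bar sg)(sx)$ lies in $H^1\cap\overline{tH^1}=\{0\}$, so $g=0$ or $x=0$. Thus $\nu(s)=0$ if and only if both kernels are trivial. As $I-T^*T$ is compact, this is equivalent to the invertibility of $T$.

For the second assertion put $s_\tau=t^Ne^{i\tau v}$, $0\le\tau\le1$. We have
$$
|s_\tau(t)-s_\tau(\zeta)|\le|t^N-\zeta^N|+|v(t)-v(\zeta)| .
$$
By \eqref{douglas} and dominated convergence, $s_\tau$ is a continuous path for $\|\cdot\|_B$. So $\nu(s_\tau)$ is continuous and integer valued, and $\nu(s)=\nu(t^N)=N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thGI}]
Let $\fA\in\GI$. By Proposition \ref{propGI}, $\sigma_s=0$, $T$ is invertible, and $s\in B_2^{1/2}$. The index is zero by Lemma \ref{index}. Uniqueness follows from Theorem \ref{main}, and $\fA\in\HSz$ by the first assertion of Theorem \ref{thHS}.

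Conversely, let $s\in B_2^{1/2}$ be unimodular with index zero. Then $T$ is invertible by Lemma \ref{index}. Lemma \ref{exist} with $g=T^{-1}1$ gives a matrix $\fA\in\Sz_{a.c.}$ with the scattering function $s$. By Proposition \ref{propGI}, $\fA\in\GI$.
\end{proof}

\section{The determinant formula of Widom}

Relation \eqref{det} also contains Widom's formula, in the form given in \cite[Theorem 6.1]{GKPY}. For other proofs see \cite[Chapter 6]{Si}, and for the Strong Szeg\H{o} Theorem in terms of the negative Fourier coefficients of the phase function see \cite{KB}.

\begin{theorem}
If $\fA\in\Sz^{reg}$ and $\cH$ is a Hilbert--Schmidt operator, then
$$
\det(I-\cH^*\cH)=\prod_{k\ge0}\rho_k^{2(k+1)} .
$$
\end{theorem}

\begin{proof}
By Theorem \ref{main}, $\sigma_s=0$ and $T$ is injective. By \eqref{KTU}, the range of $T$ is dense. Hence $I-\cH^*\cH=TT^*$ is unitarily equivalent to $T^*T$, and so to $K^*K$. Therefore $I-K^*K$ is of trace class, and the determinant equals $\lim_n\det W_n$. This limit is given by \eqref{det}.
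\end{proof}

\end{document}
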